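# A short proof of scattering for the focusing cubic Schrödinger equation on $\mathbb R^2\times\mathbb T$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Luo's large-data scattering theorem for the focusing cubic NLS on $\mathbb R^2\times\mathbb T$, with the same thresholds. No large-data scattering theorem or long-time Strichartz estimate is assumed. The proof uses no $U^p/V^p$ spaces, profile decomposition, normal form or smoothing algorithm, and no induction on the waveguide.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and consider
$$
i\partial_tU+\Delta_{x,y}U=-|U|^2U,\qquad (x,y)\in\mathbb R^2\times\mathbb T. \tag{1.1}
$$
The mass $\|U\|_2^2$ and the energy $E(U)=\frac12\|\nabla_{x,y}U\|_2^2-\frac14\|U\|_4^4$ are conserved. Let $Q$ be the ground state of $-\Delta Q+Q=Q^3$ on $\mathbb R^2$, and put $m_*=\pi\|Q\|_2^2$. Let $c_*$ be the least constant such that, for all $f\in H^1(\mathbb R^2\times\mathbb T)$,
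$$
\|f\|_4\le\|\nabla_xf\|_2^{1/2}\Big(m_*^{-1/4}\|f\|_2^{1/2}+c_*\|f\|_2^{1/4}\|\partial_yf\|_2^{1/4}\Big). \tag{1.2}
$$
We check in §2.3 that $0<c_*<\infty$. Define
$$
\Gamma(m)=c_*^{-8}m^{-1}\big(2^{1/4}-(m/m_*)^{1/4}\big)^8 .
$$

**Theorem 1** (Luo [L]). *Let $U_0\in H^1(\mathbb R^2\times\mathbb T)$ have mass $m\in(0,m_*)$, and suppose that*
$$
E(U_0)<\tfrac12\Gamma(m),\qquad \|\partial_yU_0\|_2^2<\Gamma(m).
$$
*Then the solution of (1.1) with $U(0)=U_0$ is global, and there are $\Phi^\pm\in H^1$ such that $\|U(t)-e^{it\Delta_{x,y}}\Phi^\pm\|_{H^1}\to0$ as $t\to\pm\infty$.*

### Previous work

The only earlier proof I know is Luo's. It has two stages.

The first stage is scattering for an infinite resonant system, proved independently by Cheng, Guo, Hwang and Yoon [CGHY]. Following Dodson [D1, D2], Luo takes a minimal blow-up solution and imports the $U^p/V^p$ long-time Strichartz estimate of Yang and Zhao [YZ]. Rapid cascades and quasi-solitons are excluded separately, the latter using Dodson's smoothing algorithm.

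The second stage follows [HP, CGYZ]. It uses a profile decomposition on the waveguide, a normal form for large-scale profiles, an induction on a mass–energy functional, a second minimal solution and a virial argument.

Wang [Wa] recently gave a new proof of Dodson's planar defocusing theorem and extended it to finite systems with nonnegative potential. Those scattering results do not cover the focusing sign or the waveguide.

### What is new

The statement is Luo's, and the proof is new. Theorem 1 contains a large-data scattering result for the planar mass-critical equation, as one sees from data independent of $y$. We therefore prove both stages, including the parts that [L] imports. There are four simplifications.

1. The $U^p/V^p$ theory is replaced by one inequality, Proposition 4.3, proved from the continuity equation and Strichartz estimates. It yields both the long-time bound and the additional regularity.
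2. One normalization treats rapid cascades and quasi-solitons together (§5, Step 3).
3. An explicit Morawetz radius, (5.6), replaces the smoothing algorithm.
4. The second stage becomes a direct argument. A non-scattering solution of (1.1) would, on suitable intervals, itself be an approximate solution of the resonant system (§6).

Several ideas are borrowed.

- Bilinear estimates from interaction functionals come from [PV, D1]. Positivity through Plancherel's identity and a weight with narrow spectrum also appear in Su and Zhao [SZ, §4]. Translated-product norms and a truncated energy appear in [Wa].
- The localization and slowly varying weight in §3 adapt [D2, DM]. Corollary 3.2 is a focusing analogue of an estimate in [CGT].
- Step 1 of §5 is a Palais–Smale argument in the style of [KM], using weak continuity as in [BG].
- The treatment of the distant past in §6 follows [T, DM].

## 2. Preliminaries

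### 2.1 Notation and quoted results

Functions on $\mathbb R^2$ take values in $\ell^2(\mathbb Z)$, with norm $|f|$ and inner product $\langle f,g\rangle=\sum f_k\bar g_k$. The space $h^1$ has norm $|f|_1^2=\sum(1+k^2)|f_k|^2$. Lebesgue norms refer to $|f|$ unless $h^1$ is appended, and $L^p(I)$ means $L^p(I\times\mathbb R^2)$. Write
$$
\|f\|=\|f\|_{L^2_x},\qquad \mathcal H=L^2_xh^1,\qquad \mathcal L=i\partial_t+\Delta_x,\qquad S_I(u)=\|u\|_{L^4(I)}^4 .
$$
The *spectrum* of a function is the support of its Fourier transform in $x$. A *symmetry* is a map
$$
(gw)(t,x)=\lambda e^{i(x\cdot\xi-t|\xi|^2)}\,w\big(t_0+\lambda^2t,\ x_0+\lambda(x-2t\xi)\big).
$$

Besides standard local well-posedness and compactness theorems, we use the following facts.

**(A) Dispersive and Strichartz estimates** [C]. We have $\|e^{it\Delta}f\|_\infty\lesssim|t|^{-1}\|f\|_1$ and
$$
\|w\|_{L^\infty_tL^2_x\cap L^4\cap L^3_tL^6_x}\lesssim\|w(t_0)\|+\min\big(\|\mathcal Lw\|_{L^1_tL^2_x},\|\mathcal Lw\|_{L^{4/3}}\big).
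$$
The $\ell^2$- and $h^1$-valued versions follow by Minkowski's inequality.

**(B) Weinstein's inequality** [We]. For every real vector field $V$,
$$
\int|f|^4\le\frac{2\pi}{m_*}\|f\|^2\,\|(\nabla-iV)f\|^2 .
$$
This is the sharp scalar inequality combined with $|\nabla|f||\le|(\nabla-iV)f|$.

**(C) Local smoothing** [CS]. The map $f\mapsto e^{it\Delta}f$ is bounded from $L^2$ to $L^2_{t,\rm loc}H^{1/2}_{x,\rm loc}$.

**(D) Inverse Strichartz inequality** [MV; KV, §4]. Suppose $f_n$ is bounded in $L^2(\mathbb R^2;\mathbb C)$ and $\|e^{it\Delta}f_n\|_{L^4(\mathbb R)}\not\to0$. Then, along a subsequence, there are symmetries $g_n$ such that $(g_ne^{it\Delta}f_n)|_{t=0}$ has a nonzero weak limit. The same holds for bounded sequences in $\mathcal H$, since the components with $|k|>K$ contribute $O(1/K)$ to the $L^4$ norm.

### 2.2 The resonant system

Write $U=(2\pi)^{-1/2}\sum_ke^{iky-ik^2t}u_k(t,x)$. Then (1.1) becomes
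$$
\mathcal Lu=-F_t(u),\qquad F_t(f)_k=\frac1{2\pi}\sum_{k_1-k_2+k_3=k}e^{2it(k_1-k_2)(k_3-k_2)}f_{k_1}\bar f_{k_2}f_{k_3}. \tag{2.1}
$$
Averaging $F_t$ in $t$ gives the resonant system
$$
\mathcal Lu=-F(u),\qquad F(f)_k=\frac1{2\pi}\big(2|f|^2-|f_k|^2\big)f_k, \tag{2.2}
$$
which is invariant under all symmetries.

Put $P_t(f)=\langle F_t(f),f\rangle$ and $P(f)=\langle F(f),f\rangle$. Their real gradients are $4F_t$ and $4F$. Also $P_t(u)=\int_{\mathbb T}|U|^4dy$ and $0\le P(f)\le|f|^4/\pi$. Young's inequality and $\|f\|_{\ell^1}^2\lesssim|f||f|_1$ give, for $G=F_t$ or $F$,
$$
|G(f)|_1\lesssim|f||f|_1^2,\qquad |G(f)-G(g)|\lesssim\big(|f||f|_1+|g||g|_1\big)|f-g|. \tag{2.3}
$$

Since $F$ is a continuous cubic map on $\ell^2$, the usual contraction argument gives unique local solutions of (2.2) in $C_tL^2_x\cap L^4$. They can be continued as long as $S$ stays finite. Each $u_k$ solves a linear equation with a real potential bounded by $|u|^2$. Hence $\|u_k(t)\|$ is conserved, and (A), applied on intervals where $S$ is small, gives
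$$
\|u\|_{L^3_tL^6_xh^1(I)}\le C(S_I(u))\,\|u(t_0)\|_{\mathcal H}. \tag{2.4}
$$

**Lemma 2.1** (stability). *Suppose $\|w\|_{L^4(I)}\le A$ and*
$$
w(t)=e^{i(t-t_0)\Delta}f+i\int_{t_0}^te^{i(t-s)\Delta}F(w)\,ds+r(t),\qquad \|r\|_{L^4(I)}\le\varepsilon\le\varepsilon_0(A).
$$
*Then the solution of (2.2) with $u(t_0)=f$ exists on $I$, and*
$$
\|u-w\|_{L^4(I)}+\|u-w+r\|_{L^\infty_tL^2_x(I)}\lesssim_A\varepsilon .
$$

*Proof.* On each side of $t_0$, split $I$ into $O_A(1)$ consecutive intervals on which $\|w\|_{L^4}\le\eta$, a small constant. Let $d_j$ be the $L^4$ norm of $u-w$ on the $j$th interval from $t_0$. By (A), $d_j\le\varepsilon+C\sum_{l\le j}(\eta^2+d_l^2)d_l$. Continuity and induction give $d_j\le2^j\varepsilon$. Another use of (A) gives the second bound. ∎

The case $w=0$, $r=-e^{i(t-t_0)\Delta}f$ is the *small-data theory*. In §5 we prove the following uniform bound.

**Theorem 2.** *For $m<m_*$ and $\beta<\infty$ there is $\Lambda<\infty$ such that $S_I(u)\le\Lambda$ for every solution of (2.2) on an interval $I$ with $\|u\|^2\le m$ and $\|u\|_{\mathcal H}^2\le\beta$.*

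### 2.3 The threshold conditions

Let $\mathcal P$ be $P$ or $P_t$, and let $0<\gamma<1$. Call $f$ *$\gamma$-coercive* for $\mathcal P$ if
$$
\int\chi^4\mathcal P(f)\le2(1-\gamma)\|(\nabla-iV)(\chi f)\|^2 \tag{2.5}
$$
for all $\chi\in C_c^\infty(\mathbb R^2;[0,1])$ and all measurable real vector fields $V$. By (B), every $f\in H^1$ with $\|f\|^2\le m<m_*$ is $(1-m/m_*)$-coercive for $P$.

We next recall the elementary variational argument of [L]. Split $f\in H^1(\mathbb R^2\times\mathbb T)$ into its $y$-mean $f^0$ and the remainder $f^\perp$. By (B), $\|f^0\|_4^4\le m_*^{-1}\|f\|_2^2\|\nabla_xf\|_2^2$. With $r(x)=\|f(x,\cdot)\|_{L^2_y}$, the one- and two-dimensional Gagliardo–Nirenberg inequalities give
$$
\|f^\perp\|_4^4\lesssim\|r\|_6^3\|\partial_yf\|_2\lesssim\|f\|_2\|\nabla_xf\|_2^2\|\partial_yf\|_2 .
$$
Thus $c_*<\infty$. Testing (1.2) on $Q(x)\phi(y)$ with $|\phi|$ nonconstant shows that $c_*>0$.

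**Lemma 2.2.** *Under the hypotheses of Theorem 1, $U$ is global and bounded in $H^1$. There is $\gamma>0$ such that $u(t)$ is $\gamma$-coercive for $P_t$ for every $t$. Moreover,*
$$
\|u\|_{L^4h^1(I)}^4+\|u\|_{L^3_tL^6_xh^1(I)}^3\lesssim_U1+S_I(u), \tag{2.6}
$$
*and $U$ scatters forward in $H^1$ if $S_{[0,\infty)}(u)<\infty$.*

*Proof.* The $H^1$ local theory is standard and does not depend on the sign of the nonlinearity; see [TV]. Indeed, (A), (2.3) and $\|u\|_{L^4(I)}\lesssim|I|^{1/4}\|u\|_{L^\infty_tH^1_x}$ give a solution with $u\in L^4h^1$ and $\nabla u\in L^4$, for a time depending only on $\|U_0\|_{H^1}$.

Put $s(t)=\|\partial_yU(t)\|_2^2$ and $G(s)=\big((m/m_*)^{1/4}+c_*(ms)^{1/8}\big)^4$. Then $G$ is strictly increasing and $G(\Gamma(m))=2$. By (1.2),
$$
E\ge\tfrac12s(t)+\tfrac14\big(2-G(s(t))\big)\|\nabla_xU(t)\|_2^2 .
$$
So $s(t)\le\Gamma(m)$ implies $s(t)\le2E<\Gamma(m)$. By continuity, $s(t)\le2E$ throughout the lifespan. Define $\gamma$ by $G(2E)=2(1-\gamma)$. Then $\gamma\|\nabla_xU\|_2^2\le2E$, so $U$ is global and bounded in $H^1$.

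To obtain (2.5), apply (1.2) to $\chi|U|$. This function has mass at most $m$, and
$$
|\partial_y(\chi|U|)|\le|\partial_yU|,\qquad |\nabla_x(\chi|U|)|\le|(\nabla_x-iV)(\chi U)| .
$$

On an interval where $\|u\|_{L^4}\le\eta$, the norm $Y=\|u\|_{L^4h^1\cap L^3_tL^6_xh^1}$ satisfies $Y\lesssim_U1+\eta Y^2$, by (A) and (2.3). For small $\eta$, continuity gives $Y\lesssim_U1$. Summing over such intervals proves (2.6).

If $S_{[0,\infty)}(u)<\infty$, then $F_t(u)\in L^{4/3}h^1$. Since $|\nabla F_t(u)|\lesssim|u|_1^2|\nabla u|$, subdivision and (A) also give $\nabla u\in L^4$ and $\nabla F_t(u)\in L^{4/3}$. Hence $e^{-it\Delta}u(t)$ converges in $\mathcal H\cap H^1_x$, which is the required scattering. ∎

### 2.4 Compactness

Call a sequence $w_n\in C(\mathbb R;\mathcal H)$ *controlled* if, uniformly in $n$,
$$
\|w_n\|_{L^\infty_t\mathcal H}+\|\mathcal Lw_n\|_{L^1_t\mathcal H}\lesssim1,\qquad |\mathcal Lw_n|\lesssim|w_n|_1^2|w_n| .
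$$
Symmetries preserve this property. Take $\mathcal H$-bounded solutions of (2.2), or the solution in Lemma 2.2, on intervals where $S$ is uniformly bounded. Continue them outside those intervals by the free flow. By (2.3), (2.4) and (2.6), the resulting sequence is controlled.

**Lemma 2.3.** *A controlled sequence is bounded in $L^4h^1$ and precompact in $L^3_{\rm loc}(\mathbb R\times\mathbb R^2)$. If also $e^{-it_n\Delta}w_n(t_n)\rightharpoonup0$ for some times $t_n$, then $w_n\to0$ in $L^3_{\rm loc}$ and $w_n(0)\rightharpoonup0$.*

*Proof.* The $L^4h^1$ bound follows from (A). By Duhamel's formula and (C), each component is bounded in $L^2_{\rm loc}H^{1/2}_{\rm loc}$. Its time derivative is bounded in $L^1_{\rm loc}H^{-2}$. The Aubin–Lions lemma [S, Corollary 4] gives precompactness in $L^2_{\rm loc}$, and interpolation gives it in $L^3_{\rm loc}$. The components with $|k|>K$ contribute $O(1/K)$ in $L^4$. This proves the first assertion.

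For the second, any subsequence has a further subsequence along which
$$
t_n\to t_*\in[-\infty,\infty],\quad w_n\to w\text{ in }L^3_{\rm loc},\quad \mathcal Lw_n\rightharpoonup G\text{ in }L^{4/3},\quad |w_n|_1^2\rightharpoonup q\text{ in }L^2 .
$$
Then $|G|\lesssim q|w|$. Testing Duhamel's formula against $L^2$ functions shows that, for every $t$,
$$
w_n(t)\rightharpoonup-i\int_{t_*}^te^{i(t-s)\Delta}G(s)\,ds .
$$
The right side must equal $w$. Hence $\|w\|_{L^4(I)}\lesssim\|q\|_{L^2(I)}\|w\|_{L^4(I)}$ on intervals $I$ with endpoint $t_*$. If $\|q\|_{L^2(I)}$ is small, then $w=G=0$ on $I$. Finitely many repetitions give $w=G=0$ everywhere. ∎

## 3. One Morawetz estimate for both equations

Suppose $v\in C_tH^1_x$ and $\mathcal Lv=-F(v)+\mathcal E$, with $\mathcal E\in L^1_tL^2_x$. Put $\rho=|v|^2$ and $j=\operatorname{Im}\langle\nabla v,v\rangle$. Direct calculation, justified by mollifying in $x$, gives
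$$
\begin{aligned}
\partial_t\rho&=-2\operatorname{div}j+2\operatorname{Im}\langle\mathcal E,v\rangle,\\
\partial_tj_k&=-2\partial_l\operatorname{Re}\langle\partial_kv,\partial_lv\rangle+\tfrac12\partial_k\big(\Delta\rho+\mathcal P(v)\big)+2\operatorname{Re}\langle\mathcal E,\partial_kv\rangle-\partial_k\operatorname{Re}\langle\mathcal E,v\rangle,
\end{aligned} \tag{3.1}
$$
with $\mathcal P=P$. Here $k,l$ are spatial indices, summed when repeated. The waveguide solution satisfies (3.1) with $\mathcal P=P_t$ and $\mathcal E=0$.

**Proposition 3.1.** *In either case, suppose that $v(t)$ is $\gamma$-coercive and $\|v(t)\|^2\le m_*$ on a compact interval $J$. There is $c=c(\gamma)>0$ with the following property. For every $\varepsilon>0$ there are a constant $C_\varepsilon$ and a bounded vector field $b_1$ with spectrum in the unit ball, depending only on $\varepsilon$ and $\gamma$, such that every Lipschitz $R:J\to(0,\infty)$ satisfies*
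$$
\int_J\frac1R\int\big(c|v|^4-\varepsilon\mathcal P(v)\big)\,dx\,dt\le C_\varepsilon\Big(\sup_J\|\nabla v\|+\int_J\Big(\frac1{R^3}+\frac{\dot R^2}R\Big)dt\Big)+\int_J|\mathrm{Err}|\,dt .
$$
*Here $b(t,z)=b_1(z/R(t))$ and*
$$
\mathrm{Err}=\int\Big(2(b_k*\rho)\operatorname{Re}\langle\mathcal E,\partial_kv\rangle+(\operatorname{div}b*\rho)\operatorname{Re}\langle\mathcal E,v\rangle-2(b_k*j_k)\operatorname{Im}\langle\mathcal E,v\rangle\Big)dx .
$$

*Proof. The weight.* We may assume $\varepsilon$ is small. Put
$$
\psi_0(r)=\min\big(1,(1-\varepsilon\log r)_+\big),\qquad b_0(z)=\frac z{|z|}\int_0^{|z|}\psi_0(s)\,ds .
$$
At $|z|=r$, the symmetric matrix $\nabla b_0$ has radial eigenvalue $\psi_0(r)$. Its angular eigenvalue exceeds this by $-r^{-1}\int_0^rs\psi_0'(s)\,ds\in[0,\varepsilon]$.

Fix a nonnegative even Schwartz function of integral one with spectrum in the unit ball. Convolve $b_0$ and $\psi_0(|\cdot|)$ with it to obtain $b_1$ and $\psi$. Then $b_1$ is odd, and $A_1=\nabla b_1$ satisfies
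$$
\psi\,\mathrm{Id}\le A_1\le(\psi+\varepsilon)\mathrm{Id},\qquad 0\le\psi\le1,\qquad|\nabla\psi|\le\varepsilon,\qquad\psi\ge\tfrac12\text{ on }B(0,2).
$$
Also $|b_1|+|\Delta\operatorname{tr}A_1|+z\cdot A_1(z)z\le C_\varepsilon$. For the last term, average over $h$ the inequality
$$
z\cdot\nabla b_0(z-h)z\le2|z-h|^2\psi_0(|z-h|)+2|h|^2 .
$$

*The identity.* Let $\mathcal M(t)=\iint b(t,z)\cdot j\,\rho'\,dx\,dx'$, where $z=x-x'$ and primes denote evaluation at $x'$. Then $|\mathcal M|\le C_\varepsilon\|\nabla v\|$.

Put $V=j/\rho$, with $V=0$ where $\rho=0$, and put $D=\nabla-iV$ and $A=R^{-1}A_1(z/R)$. We have
$$
\operatorname{Re}\langle\partial_kv,\partial_lv\rangle=\operatorname{Re}\langle D_kv,D_lv\rangle+\rho V_kV_l,\qquad \partial_tb=-\frac{\dot R}RAz .
$$
Using (3.1) and symmetrizing in $x,x'$, we get
$$
\begin{aligned}
\dot{\mathcal M}={}&\iint\Big(2A_{kl}\operatorname{Re}\langle D_kv,D_lv\rangle-\tfrac12(\operatorname{tr}A)\mathcal P(v)-\tfrac12(\Delta\operatorname{tr}A)\rho\Big)\rho'\\
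&+\iint(V-V')\cdot A\Big(V-V'-\frac{\dot R}{2R}z\Big)\rho\rho'+\mathrm{Err}.
\end{aligned}
$$
Completing the square bounds the second integral below by
$$
-\frac{\dot R^2}{16R^2}\iint z\cdot Az\,\rho\rho'\ge-C_\varepsilon\frac{\dot R^2}R .
$$
It remains to bound the first integral below by
$$
R^{-1}\int\big(c|v|^4-C\varepsilon\mathcal P(v)\big)-C_\varepsilon R^{-3}, \tag{3.2}
$$
with $c,C$ independent of $\varepsilon$. Integrating in time and renaming $\varepsilon$ then finishes the proof.

*Proof of (3.2).* The hypotheses are invariant under $v\mapsto Rv(R\,\cdot)$, so take $R=1$. Let $W=\psi*\rho$, so that $0\le W\le m_*$ and $|\nabla W|\le m_*\varepsilon$. The first integral is at least
$$
2\int W|Dv|^2-\int W\mathcal P(v)-m_*\varepsilon\int\mathcal P(v)-C_\varepsilon .
$$
Choose $\chi\in C_c^\infty(B(0,1);[0,1])$ such that the numbers $\alpha_p=\int\chi^p$ satisfy $\alpha_4>(1-\gamma)\alpha_2$. Put
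$$
\chi_h=\chi(\cdot-h),\qquad W_h=\inf_{B(h,1)}W,\qquad \Sigma=\int W_h\|D(\chi_hv)\|^2dh .
$$
Since $\|D(\chi_hv)\|^2=\int(\chi_h^2|Dv|^2-\rho\chi_h\Delta\chi_h)$, we have
$$
\alpha_2\int W|Dv|^2\ge\Sigma-C .
$$
Since $W\le W_h+2m_*\varepsilon$ on $B(h,1)$, coercivity gives
$$
\alpha_4\int W\mathcal P(v)\le2(1-\gamma)\Sigma+C\varepsilon\int\mathcal P(v).
$$
Finally $W_h\ge\frac12\|\chi_hv\|^2$, so (B) gives $\Sigma\gtrsim\alpha_4\int|v|^4$. As $1/\alpha_2>(1-\gamma)/\alpha_4$, these three bounds prove (3.2). ∎

**Corollary 3.2.** *The solution in Lemma 2.2 satisfies $S_I(u)\lesssim_U1+|I|^{1/3}$.*

*Proof.* By (2.3) and (2.6), $\int_I\int P_t(u)\lesssim_U1+S_I(u)$. Apply Proposition 3.1 with $\varepsilon$ small and the constant radius $R=|I|^{1/3}$. ∎

## 4. A high-frequency estimate

In this section $u$ solves (2.2) on a compact interval $J$, with $\|u\|^2\le m_*$. All constants are absolute.

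Fix a smooth radial $p:\mathbb R^2\to[0,1]$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $u_{\le N}=p(-i\nabla/N)u$ and $u_{>N}=u-u_{\le N}$. For $q=1,2$, define
$$
[f,g]_q=\sup_{h\in\mathbb R^2}\big\|\,|f(t,x)|\,|g(t,x+h)|\,\big\|_{L^q(J)} .
$$
Convolving either argument in $x$ with a finite measure increases this by at most a factor of the total variation. We use this freely for smooth frequency projections. Our basic quantity is
$$
X(N)=\|u_{>N}\|_{L^\infty_tL^2_x}+\|u_{>N}\|_{L^4}+[u_{>N},u]_2 .
$$
It is monotone and subadditive in the time interval, and $X(N')\lesssim X(N)$ for $N'\ge2N$. Since $|F(u)-F(u_{\le N})|\lesssim|u_{>N}|(|u|^2+|u_{\le N}|^2)$, Cauchy–Schwarz gives, for any $z$,
$$
[z,F(u)-F(u_{\le N})]_1\lesssim[z,u]_2\,X(N). \tag{4.1}
$$

The truncation $v=u_{\le N}$ solves $\mathcal Lv=-F(v)+\mathcal E$, where $\mathcal E=F(v)-F(u)_{\le N}$. The next lemma handles every truncation error in the paper.

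**Lemma 4.1.** *Let $a(t,x)$ be scalar, with $|a|\le1$ and spectrum in $|\xi|\le N/4$. If $Z=aN^{-|\alpha|}\partial_x^\alpha v$ with $|\alpha|\le2$, or $Z=N^{-2}F(v)$, then*
$$
\int_J\Big|\int\langle\mathcal E,Z\rangle\,dx\Big|\,dt\lesssim X(N/16)^2 .
$$

*Proof.* Put $v_0=u_{\le N/16}$ and $X=X(N/16)$. Let $Z_0$ be $Z$ with $v_0$ in place of $v$. Both $Z_0$ and $F(v_0)$ have spectrum in $|\xi|\le3N/8$. We have $v-v_0=(u-v_0)_{\le N}$, and Bernstein's inequality gives $|v|+|v_0|\lesssim N$. Therefore
$$
[Z-Z_0,u]_2+[u-v_0,Z_0]_2+[v-v_0,Z_0]_2\lesssim X. \tag{4.2}
$$
Writing $\mathcal E=(F(v)-F(v_0))-(F(u)-F(v_0))_{\le N}$ and arguing as in (4.1), we get $[Z-Z_0,\mathcal E]_1\lesssim X^2$.

Next, $\int\langle\mathcal E,Z_0\rangle=-\int\langle F(u)-F(v),Z_0\rangle$. Taylor expansion at $v_0$ gives
$$
F(u)-F(v)=F'(v_0)(u-v)+O\big((|u-v_0|^2+|v-v_0|^2)(|u|+|v|+|v_0|)\big).
$$
The first term has spectrum in $|\xi|\ge3N/4$, so it is orthogonal to $Z_0$. By Cauchy–Schwarz and (4.2), the second contributes $O(X^2)$. ∎

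**Lemma 4.2.** *Suppose $X(M/16)\le1$. Let $w\in C_tL^2_x$ have spectrum in $|\xi|\ge N\ge16M$, and let $\mathcal Lw\in L^1_tL^2_x$. Then*
$$
[w,u_{\le M}]_2^2\lesssim\frac MN\Big(\|w\|_{L^\infty_tL^2_x}^2+[w,\mathcal Lw]_1\Big).
$$

*Proof.* Decompose $w$ smoothly into dyadic annuli, and each annulus into four sectors. The multipliers have uniformly bounded $L^1$ kernels. Each piece has compact spectrum in a half-plane $e\cdot\xi\ge2^nN/4$, with $n\ge0$ and $e\in\{\pm e_1,\pm e_2\}$. The factors $(M/2^nN)^{1/2}$ are summable. It therefore suffices to treat $w$ with compact spectrum in $\xi_1\ge N\ge4M$.

Choose $\kappa$ on $\mathbb R$ with $\kappa(s)\sim(1+s^2)^{-1}$ and spectrum in $[-\frac14,\frac14]$. For example, convolve $(1+s^2)^{-1}$ with a nonzero nonnegative Schwartz function having such a spectrum. Put $v=u_{\le M}$, $\theta(s)=\int_{-\infty}^{Ms}\kappa$, and
$$
\mathcal I(t)=\iint\theta(x_1-x_1')\,|w(x)|^2|v(x')|^2\,dx\,dx' .
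$$
Clearly $|\mathcal I|\lesssim\|w\|^2$. With $\Psi_h(x)=w(x)\otimes\overline{v(x-h)}$, the two continuity equations give
$$
\begin{aligned}
\dot{\mathcal I}={}&2\iint\theta'(h_1)\operatorname{Im}\langle\partial_1\Psi_h,\Psi_h\rangle\,dx\,dh\\
&+2\int a_v\operatorname{Im}\langle\mathcal Lw,w\rangle\,dx+2\int a_w\operatorname{Im}\langle\mathcal E,v\rangle\,dx',
\end{aligned}
$$
where $a_v(x)=\int\theta(x_1-x_1')|v(x')|^2dx'$ and $a_w(x')=\int\theta(x_1-x_1')|w(x)|^2dx$.

The time integral of the second term is $O([w,\mathcal Lw]_1)$. The function $a_w$ is $O(\|w\|^2)$ and has spectrum in $|\xi|\le M/4$. By Lemma 4.1, the time integral of the third term is $O(\|w\|_{L^\infty_tL^2_x}^2)$.

The function $\Psi_h$ has spectrum in $\xi_1\ge N-2M\ge N/2$. By Plancherel, the first term is therefore at least
$$
NM\iint\kappa\big(M(x_1-x_1')\big)|w(x)|^2|v(x')|^2\,dx\,dx' .
$$
Since $v=v_{\le2M}$, Cauchy–Schwarz gives
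$$
|v(x)|^2\lesssim M^2\int\kappa\big(M(x_1-x_1')\big)|v(x')|^2dx' .
$$
Thus the first term is $\gtrsim\frac NM\int|w|^2|v|^2$. Integrate in time, and apply the result to all translates of $w$. ∎

**Proposition 4.3.** *There is $C_0\ge1$ such that, if $0<\sigma\le1/16$ and $X(\sigma^2N)\le\sigma$, then for every $t_0\in J$,*
$$
X(N)\le C_0\|u_{>N}(t_0)\|+C_0\,\sigma X(N/8).
$$

*Proof.* By splitting $J$, we may assume that $t_0$ is an endpoint. Take $M=16\sigma^2N$, so that $\|u_{>M}\|_{L^4}\lesssim\sigma$. For $w$ as in Lemma 4.2, that lemma and Hölder's inequality give
$$
[w,u]_2\lesssim\sigma\Big(\|w\|_{L^\infty_tL^2_x\cap L^4}+[w,\mathcal Lw]_1^{1/2}\Big). \tag{4.3}
$$
Put $Y=X(N/8)$ and $G=F(u)-F(u_{\le N/8})$. Since $F(u_{\le N/8})$ has spectrum in $|\xi|\le3N/4$, we have $\mathcal Lu_{>N}=-G_{>N}$.

Let $f\in L^1_tL^2_x\cap L^{4/3}$ have norm at most one in one of these two spaces. Solve $\mathcal Lz=f$ with $z=0$ at the other endpoint of $J$. By (A), Hölder and (4.3), we have $\|z(t_0)\|\lesssim1$ and $[z_{>N},u]_2\lesssim\sigma$. Integration by parts and (4.1) give
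$$
\Big|\iint\langle u_{>N},f\rangle\Big|\lesssim\|u_{>N}(t_0)\|+[z_{>N},G]_1\lesssim\|u_{>N}(t_0)\|+\sigma Y .
$$
By duality, this bounds the first two terms of $X(N)$. For the third, apply (4.3) to $u_{>N}$, noting that $[u_{>N},\mathcal Lu_{>N}]_1\lesssim X(N)Y\lesssim Y^2$ by (4.1). ∎

## 5. Proof of Theorem 2

Fix $m<m_*$. Let $\Lambda(\beta)$ be the supremum of $S_I(u)$ over the solutions in the theorem. It is finite for small $\beta$. Suppose, for contradiction, that
$$
\beta_c=\sup\{\beta:\Lambda(\beta)<\infty\}<\infty .
$$
Fix any $\Theta\ge1$. We will prove $\Theta\le C(m)$, which is absurd.

Choose solutions $u_n$ with $\|u_n\|^2\le m$, $\|u_n\|_{\mathcal H}^2\le\beta_c+1/n$ and $S(u_n)>3n\Theta$. By the small-data theory, their masses are bounded below. Take $3n$ consecutive intervals on each of which $S(u_n)=\Theta$, and call the middle $n$ of them $J_1,\dots,J_n$. We suppress their dependence on $n$.

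Put $N_\nu=|J_\nu|^{-1/2}$. Let $\xi_\nu$ be a coordinatewise median of the measure $|\hat u_n|^2d\xi$ at the left endpoint of $J_\nu$. Write $X_\xi(N;I)$ for the quantity $X(N)$ of $u_n$ on $I$, with the frequency cutoff centred at $\xi$. These objects transform covariantly under symmetries, and Proposition 4.3 holds with any centre.

### Step 1. Localization on one interval

*For every $\eta>0$ there is $B_\eta$ such that*
$$
X_{\xi_\nu}(N;J_\nu)\le\eta\qquad\text{for }n\ge B_\eta,\quad 1\le\nu\le n,\quad N\ge B_\eta N_\nu. \tag{5.1}
$$

Otherwise the inequality fails along a sequence with $n\to\infty$, $\nu=\nu_n$ and $N/N_\nu\to\infty$. Let $t_n$ be the left endpoint of $J_\nu$. Then
$$
S(u_n)\to\infty\quad\text{on each side of }t_n. \tag{5.2}
$$
By the small-data theory and (D), we may apply symmetries and pass to a subsequence so that
$$
f_n:=e^{-it_n\Delta}u_n(t_n)\rightharpoonup\phi\ne0\ \text{ in }\mathcal H,\qquad t_n\to t_*\in[-\infty,\infty].
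$$

Suppose $\|\phi\|_{\mathcal H}^2<\beta_c$. Let $v_n,w_n$ solve (2.2) with
$$
v_n(t_n)=e^{it_n\Delta}\phi,\qquad w_n(t_n)=e^{it_n\Delta}(f_n-\phi).
$$
The identity $\|f_n-\phi\|^2=\|f_n\|^2-\|\phi\|^2+o(1)$ holds in both $L^2$ and $\mathcal H$. By the definition of $\beta_c$, the solutions $v_n,w_n$ are therefore global with uniformly bounded $S$ for large $n$. Lemma 2.3 gives $w_n\to0$ in $L^3_{\rm loc}$.

The sequence $v_n$ converges in $L^4(\mathbb R)$. Indeed, the $L^4$ norm of $e^{it\Delta}\phi$ between $t_n$ and $t_{n'}$ tends to zero as $n,n'\to\infty$. So $\|v_n(t_{n'})-v_{n'}(t_{n'})\|\to0$ by the small-data theory, and Lemma 2.1 shows that $v_n$ is Cauchy.

Approximating its limit by bounded compactly supported functions, we get $\||v_n||w_n|\|_{L^2}\to0$. Hence
$$
F(v_n+w_n)-F(v_n)-F(w_n)\to0\quad\text{in }L^{4/3}.
$$
Lemma 2.1, applied to $v_n+w_n$, now contradicts (5.2).

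Thus $\|\phi\|_{\mathcal H}^2=\beta_c$, and $f_n\to\phi$ strongly. If $t_*=\pm\infty$, then $e^{it\Delta}f_n$ tends to zero in $L^4$ on one side of $t_n$, again contradicting (5.2). So $u_n(t_n)$ converges strongly to a nonzero limit. In particular, the medians $\xi_\nu$ are bounded.

Translate time so that $J_\nu=[0,T_n]$, and assume $T_n\to T\in[0,\infty]$. Let $v$ be the solution with the limiting data. By Lemma 2.1, $v$ exists on $[0,T_n]$ for large $n$, and
$$
\|u_n-v\|_{L^\infty_tL^2_x\cap L^4([0,T_n])}\to0 .
$$
Hence $S_{[0,T)}(v)\le\Theta$. If $T=\infty$, stability about $v$ contradicts (5.2). So $T<\infty$, the solution $v$ extends past $T$, and $N\to\infty$. The displayed convergence then gives $X_{\xi_\nu}(N;J_\nu)\to0$, since $[f,u_n]_2\le\Theta^{1/4}\|f\|_{L^4}$. This contradiction proves (5.1).

For a small fixed $\eta$, (5.1) places more than half of $|\hat u_n(t)|^2d\xi$ within distance $2B_\eta N_\nu$ of $\xi_\nu$, for all $t\in J_\nu$. Consequently there is $C_1$ such that, for large $n$,
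$$
|\xi_{\nu+1}-\xi_\nu|\le C_1N_\nu. \tag{5.3}
$$

### Step 2. Localization on many intervals

A *block* $I$ is a union of consecutive intervals $J_\nu$. Its *centres* are the corresponding $\xi_\nu$, and its *weight* is $K(I)=\sum_{J_\nu\subset I}N_\nu$.

Let $C_2\ge1$ be the absolute constant that appears below. Fix $\sigma>0$ with $C_0C_2\sigma\le1/64$, and set
$$
\delta=\sigma^3/C_2,\qquad\eta=\delta/(2C_0),\qquad B=\sigma^{-2}\max(4B_\eta,2C_1).
$$
We claim that for large $n$, every block $I$ and every centre $\xi$ of $I$ satisfy
$$
X_\xi(N;I)\le\delta\qquad\text{for }N\ge BK(I). \tag{5.4}
$$

We induct on the number of intervals in $I$. For one interval, use (5.1).

For a larger block, let $q\in\{\sigma^2,1/8\}$. Split $I$ into $O(1/q)$ blocks $I'$, each of which is a single interval or has $K(I')\le qK(I)/4$. To do so, repeatedly take a maximal, possibly empty, initial block satisfying this inequality, followed by one more interval. Each such pair has total weight greater than $qK(I)/4$.

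If $\xi'$ is a centre of $I'$, then $X_{\xi'}(qN/4;I')\le\delta$, by (5.1) or by induction. By (5.3), $|\xi-\xi'|\le C_1K(I)\le qN/2$. Thus the low-frequency cutoff with centre $\xi$ and scale $qN$ equals one on the support of the cutoff with centre $\xi'$ and scale $qN/4$. It follows that $X_\xi(qN;I')\lesssim\delta$. Summing over $I'$ gives
$$
X_\xi(qN;I)\le C_2\delta/q
$$
with $C_2$ absolute.

For $q=\sigma^2$, this is the hypothesis of Proposition 4.3. Apply that proposition with $t_0$ in the interval whose centre is $\xi$. Using (5.1) and the case $q=1/8$, we obtain
$$
X_\xi(N;I)\le C_0\eta+8C_0C_2\sigma\delta\le\delta .
$$
This proves (5.4).

### Step 3. High frequencies and energy are small

Let $J=J_1\cup\dots\cup J_n$, and rescale so that
$$
\sum_{\nu=1}^nN_\nu=1 .
$$
Then some $N_\nu$ is at most $1/n$. By a Galilean transformation, make its centre $\xi_\nu$ zero, and choose $t_n\in J_\nu$. By (5.1),
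$$
\|(u_n)_{>N}(t_n)\|\to0\qquad\text{for every fixed }N>0 .
$$
Put $\bar X(N)=\limsup_nX_0(N;J)$. By (5.4), $X_0(N;J)\le\delta\le\sigma$ for $N\ge B$. Proposition 4.3 then gives $\bar X(N)\le\bar X(N/8)/64$ for $N\ge B/\sigma^2$. Therefore $\bar X(N)=O(N^{-2})$ as $N\to\infty$.

Let $v=(u_n)_{\le N}$ and $e(t)=\frac12\|\nabla v\|^2-\frac14\int P(v)$. By (B), $e\sim_m\|\nabla v\|^2$. For fixed $N$, the preceding concentration at frequency zero gives $e(t_n)\to0$. Also
$$
|\dot e|\le\Big|\int\langle\mathcal E,\Delta v+F(v)\rangle\,dx\Big| ,
$$
so Lemma 4.1 gives $\int_J|\dot e|\lesssim N^2X_0(N/16;J)^2$. We have shown that, as $N\to\infty$,
$$
\bar X(N)+\limsup_n\sup_J\|\nabla v\|^2=O(N^{-2}). \tag{5.5}
$$

### Step 4. The Morawetz estimate

Define the radius by
$$
R(t)^2=\min_\nu\big(|J_\nu|+\operatorname{dist}(t,J_\nu)\big). \tag{5.6}
$$
Since every $N_\nu\le1$, we have $R\ge1$. Since $R^2$ is $1$-Lipschitz, $\dot R^2/R\le R^{-3}/4$. Moreover $R^{-1}\ge N_\nu$ on $J_\nu$, and
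$$
\int_JR^{-3}dt\le\sum_\nu\int_{\mathbb R}\big(|J_\nu|+\operatorname{dist}(t,J_\nu)\big)^{-3/2}dt=5\sum_\nu N_\nu=5 .
$$

Apply Proposition 3.1 to $v$, with $\gamma=1-m/m_*$ and $\varepsilon=c(\gamma)$. Since $P(v)\le|v|^4/\pi$, its left side controls $\sum_\nu N_\nu S_{J_\nu}(v)$.

The three weights in $\mathrm{Err}$ have spectrum in the unit ball. Their sup norms are $O_m(1)$, $O_m(1)$ and $O_m(N)$, respectively. For $N\ge4$, Lemma 4.1 therefore gives
$$
\sum_\nu N_\nu S_{J_\nu}(v)\le C(m)\Big(1+\sup_J\|\nabla v\|+NX_0(N/16;J)^2\Big).
$$
For $N\ge B$, the left side is at least $(\Theta^{1/4}-X_0(N;J))^4$. Let $n\to\infty$ and then $N\to\infty$. By (5.5), $\Theta\le C(m)$. Since $C(m)$ does not depend on $\Theta$, this is the desired contradiction. ∎

## 6. Proof of Theorem 1

Let $u$ be the solution of (2.1) from Lemma 2.2. Constants may now depend on $u$. By that lemma and time reversal, it suffices to prove $S_{[0,\infty)}(u)<\infty$. Suppose this fails.

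Take $\Lambda$ from Theorem 2 with $\beta=\sup_t\|u(t)\|_{\mathcal H}^2$. Divide $[0,\infty)$ into consecutive intervals on which $S(u)=\Lambda+1$. By Corollary 3.2, their lengths are unbounded. We can therefore choose adjacent intervals $[c_n,a_n]$ and $I_n=[a_n,b_n]$ of this partition with $a_n-c_n\to\infty$.

### Step 1. Decay on $I_n$

We claim that
$$
\sup_{t\in I_n}\|u(t)\|_{L^4_x}\to0. \tag{6.1}
$$
Take any $t_n\in I_n$ and $x_n\in\mathbb R^2$, and put $d_n=t_n-c_n\to\infty$. Duhamel's formula gives
$$
e^{id_n\Delta}u(c_n)=e^{it_n\Delta}u(0)+i\int_0^{c_n}e^{i(t_n-s)\Delta}F_s(u)\,ds .
$$
After translation by $x_n$, the first term on the right tends weakly to zero, by the dispersive estimate and density.

By (2.3), $\|F_s(u)\|_{L^1_x}\lesssim\|u(s)\|_{L^4_x}^2$. Split the integral dyadically in $t_n-s$. The dispersive estimate, Cauchy–Schwarz and Corollary 3.2 bound its $L^\infty_x$ norm by
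$$
C\sum_{j\ge0}(2^jd_n)^{-1/2}(2^jd_n)^{1/6}\lesssim d_n^{-1/3}.
$$
Thus $(e^{id_n\Delta}u(c_n))(x_n+\cdot)\rightharpoonup0$.

Restrict $u$ to $[c_n,b_n]$, continue it freely, and translate by $(t_n,x_n)$. This gives a controlled sequence. Lemma 2.3, with the times $-d_n$, shows that $u(t_n,x_n+\cdot)\rightharpoonup0$. Since $U$ is bounded in $H^1$, Rellich's theorem makes this convergence strong in $L^2_{\rm loc}$.

The points $t_n,x_n$ were arbitrary. Now (6.1) follows from
$$
\|f\|_4^4\lesssim\sup_{\square}\|f\|_{L^2(\square)}^2\,\|f\|_{H^1}^2 ,
$$
which is the Gagliardo–Nirenberg inequality summed over unit squares $\square$.

### Step 2. The nonresonant terms vanish

We claim that
$$
r_n(t)=i\int_{a_n}^te^{i(t-s)\Delta}\big(F_s(u)-F(u)\big)\,ds\quad\text{satisfies}\quad\|r_n\|_{L^4(I_n)}\to0. \tag{6.2}
$$
By (2.3), (2.6) and (A), discarding the components of $u$ with $|k|>K$ changes $r_n$ by $O(1/K)$ in $L^4(I_n)$. It therefore suffices to treat a single scalar forcing term
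$$
e^{i\omega s}q,\qquad q=u_{k_1}\bar u_{k_2}u_{k_3},\qquad\omega\ne0 .
$$
Note that $\|q\|_{L^{4/3}(I_n)}\lesssim1$.

First, let $I_n'\subset I_n$ be arbitrary intervals. We show that the free waves
$$
z_n(t)=\int_{I_n'}e^{i(t-s)\Delta}e^{i\omega s}q(s)\,ds \tag{6.3}
$$
tend to zero in $L^4(\mathbb R)$. By (D), it suffices to prove $(g_nz_n)(0)\rightharpoonup0$ for every sequence of symmetries $g_n$.

Let $\lambda_n$ be the scale of $g_n$, let $\tilde I_n$ be the transformed interval $I_n'$, and form $\tilde q_n$ from $g_nu$. Up to a constant phase, the pairing of $(g_nz_n)(0)$ with $\phi\in L^2$ is
$$
\iint e^{i\omega\lambda_n^2s}\,\mathbf 1_{\tilde I_n}\tilde q_n\;\overline{e^{is\Delta}\phi}\,dx\,ds .
$$
The functions $\mathbf 1_{\tilde I_n}\tilde q_n$ are bounded in $L^{4/3}$, and $e^{is\Delta}\phi\in L^4$. By density, we may replace $e^{is\Delta}\phi$ by a smooth compactly supported function. After passing to a subsequence, there are two cases.

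- If $\lambda_n$ is bounded, then $\sup_{\tilde I_n}\|g_nu\|_{L^4_x}\le\lambda_n^{1/2}\sup_{I_n}\|u\|_{L^4_x}\to0$ by (6.1). The integral tends to zero.
- If $\lambda_n\to\infty$, take a further subsequence along which the endpoints of $\tilde I_n$ converge in $[-\infty,\infty]$. By Lemma 2.3, we may also assume that $\mathbf 1_{\tilde I_n}\tilde q_n$ converges in $L^1_{\rm loc}$. The integral tends to zero by the Riemann–Lebesgue lemma.

Hence $z_n\to0$ in $L^4(\mathbb R)$.

Now fix an integer $d$, and split $I_n$ into $d$ intervals on each of which $\|q\|_{L^{4/3}}\lesssim d^{-3/4}$. On each piece, the retarded integral is a free wave of the form (6.3) plus the retarded integral over that piece. By (A), the latter has $L^4$ norm $O(d^{-3/4})$. Summing fourth powers, the norm on $I_n$ is $o(1)+O(d^{-1/2})$. Let $n\to\infty$ and then $d\to\infty$ to obtain (6.2).

### Step 3. Conclusion

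By (6.2) and Lemma 2.1, for large $n$ the solution $v_n$ of the resonant system with $v_n(a_n)=u(a_n)$ exists on $I_n$, and $\|v_n-u\|_{L^4(I_n)}\to0$. Theorem 2 gives
$$
\Lambda\ge S_{I_n}(v_n)\to\Lambda+1,
$$
a contradiction. This proves Theorem 1. ∎
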